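\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Vnow}{V_{\mathsf{now}}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\TwoSets}{\textsc{Two-Sets}}
\newcommand{\Overwrite}{\textsc{Overwrite}}

\title{Two Sets Suffice:\\ A Short Proof of the Tight $2/3$ Bound for\\ Consistent Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"utting, Fusco, Lattanzi, Norouzi-Fard, Svensson, and Zadimoghaddam proved that $2/3$ is the approximation threshold for randomized algorithms that maximize a monotone submodular function online with a constant number of changes per arrival. We give a short, self-contained proof of both directions. Our algorithm keeps a best set with probability $2/3$ and a best complement of that set with probability $1/3$, and the key step of its analysis adds up three submodularity inequalities. This replaces a discretization of all possible futures, a linear program over them, and its dual. The matching hard instance is the dimension function of a family of planes. It needs neither a case-by-case check of submodularity nor a multilinear extension.
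\end{abstract}

\section{Introduction}

An online algorithm that may revise its decisions is often asked to revise them slowly. For submodular maximization under a cardinality constraint, this requirement was formalized in \cite{DFLNZ24} and extended to randomized algorithms by D\"utting et al.~\cite{DFLNSZ25}.

Elements arrive one at a time, and a monotone submodular function $f$ gives the value of each set of elements. After the $t$-th arrival, the algorithm reports a set $\ALG_t$ of at most $k$ elements seen so far. Let $\OPT_t$ be a most valuable such set. There are two goals.
\begin{itemize}
\item \textbf{Approximation.} The algorithm is an \emph{$\alpha$-approximation} if $\E[f(\ALG_t)]\ge\alpha f(\OPT_t)$ at every time $t$.
\item \textbf{Consistency.} The algorithm is \emph{$C$-consistent} if $|\ALG_t\setminus\ALG_{t-1}|\le C$ at every time $t$ and in every execution.
\end{itemize}
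The main theorem of \cite{DFLNSZ25} says that, with $C$ constant and computation unrestricted, ratios arbitrarily close to $2/3$ are attainable and larger ones are not. The purpose of this paper is to prove that theorem more simply.

\subsection{Our Contribution}

\paragraph{The Tight Bound.} We prove Theorems 5.3 and 5.6 of \cite{DFLNSZ25} in the following form, with explicit constants.

\medskip
\noindent\textbf{Theorem.} (Theorems~\ref{thm:positive} and~\ref{thm:negative}) Let $\e\in(0,1)$. For every $k$, there is a randomized $(\lceil 1/\e^2\rceil+1)$-consistent algorithm that is a $\frac23(1-\e)^2$-approximation. For $k\ge 3/\e$, no $\e k$-consistent randomized algorithm is a $(\frac23+\e)$-approximation.
\medskip

\paragraph{What Becomes Simpler.} The central task is to choose a random set that stays competitive whatever arrives next. In \cite{DFLNSZ25}, its distribution is the solution of a linear program with one constraint for each of doubly exponentially many discretized futures. We write down a distribution on two sets and check it directly. For the impossibility result, we use a function whose submodularity is the dimension formula of linear algebra. Table~\ref{tab:overview} compares the two proofs.

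\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Step & D\"utting et al.~\cite{DFLNSZ25} & This paper\\
\midrule
Unknown future & discretization, with one LP per future & not modeled\\
Distribution & solution of an LP over all futures & two explicit sets\\
Ratio $2/3$ & LP duality and a two-case correlation gap & a sum of three inequalities\\
Hard function & table of values, checked case by case & dimension of a span\\
Scaling to large $k$ & multilinear extension & direct sum\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs. Both also use a checkpoint reduction.}
\label{tab:overview}
\end{table}

\paragraph{Discussion.} The notion of addition robustness, the reduction to it through checkpoints, and the idea of hiding an index until the last arrival are due to \cite{DFLNSZ25}. Our three inequalities also have counterparts in the proof of their Lemma 5.2, where they are applied to samples from a dual distribution. Our contributions are the choice of two sets for which the inequalities suffice for each future separately, and the hard function. We prove everything we use, including the reduction.

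The paper \cite{DFLNSZ25} has two further results. Its tight $3/4$ bound for coverage functions is reproved in Appendix~\ref{app:coverage}, again without duality; the main proof does not depend on that appendix. We do not revisit its polynomial-time $0.51$-approximation.

\subsection{Further Related Work}

Deterministic consistent algorithms cannot beat $1/2$ \cite{DFLNZ24}. Fu, Zhang, and Tao \cite{FZT26} show that the threshold for randomized algorithms with polynomially many queries is $2-\sqrt2$, so an algorithm approaching $2/3$ cannot be efficient. Their algorithm, like the polynomial-time one of \cite{DFLNSZ25}, runs the greedy algorithm of \cite{NWF78} past the budget and then samples from the result; they choose the sampling rule by a linear program. Our two sets are in the same spirit: they are the first two greedy choices when whole feasible sets are treated as items.

Balkanski et al.~\cite{BDF26} determine the thresholds when the future is known in advance. Their randomized algorithm mixes best responses to the future prefixes and is analyzed by minimax duality. Aggarwal \cite{Agg26} obtains the threshold $1/4$ for non-monotone objectives. His version of the checkpoint method randomizes the checkpoint itself and begins the transition right after it, as ours does. To our knowledge, none of these works gives another proof of the $2/3$ theorem.

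\section{Preliminaries}

The ground set is $X=\{x_1,\dots,x_n\}$, listed in order of arrival. We write $X_t=\{x_1,\dots,x_t\}$, $\ALG_0=\emptyset$, and $[k]=\{1,\dots,k\}$. An oblivious adversary fixes the order and the function $f\colon 2^X\to\mathbb R_{\ge0}$ in advance. The algorithm does not know $n$, and at time $t$ it learns about $f$ only by querying its values on subsets of $X_t$.

\paragraph{Submodular Functions.} The function $f$ is \emph{monotone} if $f(S)\le f(T)$ whenever $S\subseteq T$. It is \emph{submodular} if $f(S\cup T)+f(S\cap T)\le f(S)+f(T)$ for all $S,T$ or, equivalently, if the marginal value of an element does not increase as the set grows. Take $S=P\cup Z$ and $T=Q\cup Z$. Their union contains $P\cup Q$ and their intersection contains $Z$, so a monotone submodular function satisfies
\begin{equation}\label{eq:basic}
f(P\cup Q)+f(Z)\le f(P\cup Z)+f(Q\cup Z)\qquad\text{for all }P,Q,Z\subseteq X.
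\end{equation}

\section{Techniques and Ideas}

\subsection{Addition Robustness}

A consistent algorithm needs many steps to replace its old elements, but it can always make room for the latest arrivals. It therefore needs a set of old elements that works well together with any set of new ones. We use the form of this property given in \cite[Section 5.1]{DFLNSZ25}.

\begin{definition}\label{def:robust}
A routine $\cA$ receives a set $\Vnow\subseteq X$ and a budget $\kappa$, queries $f$ only on subsets of $\Vnow$, and returns a random set $A\subseteq\Vnow$ with $|A|\le\kappa$. It is \emph{$\alpha$-addition robust} if
\[
\E[f(A\cup R)]\ge\alpha f(B\cup R)
\]
for every $R\subseteq X\setminus\Vnow$ and every $B\subseteq\Vnow$ with $|B|\le\kappa$.
\end{definition}

Section~\ref{sec:reduction} proves the following version of \cite[Theorem 3.2]{DFLNSZ25}.

\begin{theorem}\label{thm:reduction}
Let $\e\in(0,1)$ and $\alpha\in[0,1]$. An $\alpha$-addition robust routine yields a $(\lceil1/\e^2\rceil+1)$-consistent algorithm that is an $\alpha(1-\e)^2$-approximation.
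\end{theorem}

\subsection{The Two Bounds}

The obvious candidate for $A$ is a best set $A_1$. Its weakness is that $R$ may duplicate it and leave some other set $B$ much more useful. In that event $B$ adds a lot to $A_1$, and hence so does the best complement $A_2$ of $A_1$. The future cannot also duplicate what $A_2$ adds without raising the value of $A_1\cup R$. This suggests mixing $A_1$ and $A_2$, which we do in Section~\ref{sec:algorithm}.

For the impossibility result, consider many distinct planes through the origin of $\mathbb R^3$. Each has dimension $2$ and any two span the space, so dimensions do not tell them apart. Now let a line arrive that lies in all of them but one. Together with the line, the exceptional plane spans dimension $3$, while each other plane still spans dimension $2$. Section~\ref{sec:hardness} uses $k$ copies of this configuration.

\section{Reduction to Addition Robustness}\label{sec:reduction}

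The algorithm calls $\cA$ at regular intervals, starting from a random offset, and copies the answer into its solution a few elements at a time. Set
\[
\Delta=\lceil\e k\rceil,\qquad \kappa=k-\Delta+1,\qquad c=\lceil1/\e^2\rceil,
\]
and note that $(1-\e)k<\kappa\le k$.

\paragraph{Algorithm \Overwrite.} Draw $\sigma$ uniformly from $\{0,\dots,\Delta-1\}$, and call the integers congruent to $\sigma$ modulo $\Delta$ \emph{checkpoints}. Keep two arrays $M$ and $T$ of $\kappa$ cells each, initially blank. When $x_t$ arrives:
\begin{enumerate}
\item If $t$ is a checkpoint, run $\cA$ on $X_t$ with budget $\kappa$ and fresh random bits. Replace the contents of $T$ by the output, padded with blanks.
\item Copy $T$ into $M$ at $c$ of the cells where they differ, or at all of them if there are fewer.
\item Let $\ALG_t$ consist of the elements in $M$ and the $\min\{t,\Delta-1\}$ most recent arrivals.
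\end{enumerate}

Theorem~\ref{thm:reduction} follows from the next two lemmas.

\begin{lemma}
\Overwrite{} reports at most $k$ elements and is $(c+1)$-consistent.
\end{lemma}
\begin{proof}
The size is at most $\kappa+\Delta-1=k$. An element that enters the solution at time $t$ is either $x_t$ or one of the at most $c$ elements just copied.
\end{proof}

\begin{lemma}
If $\cA$ is $\alpha$-addition robust, then \Overwrite{} is an $\alpha(1-\e)^2$-approximation.
\end{lemma}
\begin{proof}
Fix $t$. Order $\OPT_t$ arbitrarily, and let $O$ consist of the $\kappa$ elements with the largest marginal values with respect to their predecessors (all of $\OPT_t$ if it has fewer elements). Dropping the other elements does not decrease these marginal values, so
\[
f(O)\ge\frac\kappa k f(\OPT_t)\ge(1-\e)f(\OPT_t).
\]

Let $\tau$ be the largest checkpoint with $\tau\le t$. Then $t-\tau+1$ is uniform on $[\Delta]$. Call $\sigma$ \emph{good} if $t-\tau+1\ge\kappa/c$. Since $\kappa/c\le\e^2k\le\e\Delta$, this has probability at least $1-\e$.

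Condition on a good $\sigma$. If $\tau\le0$, then $t\le\Delta-1$ and $\ALG_t=X_t$ is optimal. Otherwise, let $A$ be the output of $\cA$ at time $\tau$, and let $R=X_t\setminus X_\tau$, which is now a fixed set. Step 2 has run $t-\tau+1\ge\kappa/c$ times since $A$ was stored in $T$, so $M=T$. Also $|R|\le\Delta-1$, and hence $\ALG_t\supseteq A\cup R$. Definition~\ref{def:robust} with $B=O\cap X_\tau$ gives
\[
\E[f(\ALG_t)\mid\sigma]\ge\alpha f(B\cup R)\ge\alpha f(O)\ge\alpha(1-\e)f(\OPT_t).
\]
Averaging over $\sigma$ and using $f\ge0$ completes the proof.
\end{proof}

\section{Tight Information-Theoretic Bounds}

\subsection{A Tight Consistent Algorithm}\label{sec:algorithm}

\paragraph{Routine \TwoSets.} Among the subsets of $\Vnow$ of size at most $\kappa$, let $A_1$ maximize $f(A_1)$, and then let $A_2$ maximize $f(A_1\cup A_2)$. Return $A_1$ with probability $2/3$ and $A_2$ with probability $1/3$.

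\begin{lemma}\label{lem:two}
\TwoSets{} is $\frac23$-addition robust.
\end{lemma}
\begin{proof}
Fix $B$ and $R$ as in Definition~\ref{def:robust}. By the choice of the two sets, $f(B)\le f(A_1)$ and $f(A_1\cup B)\le f(A_1\cup A_2)$. Using these facts and $f(\emptyset)\ge0$, Inequality~\eqref{eq:basic} gives
\begin{align*}
f(B\cup R)&\le f(A_1)+f(R) &&(P,Q,Z)=(B,R,\emptyset),\\
f(B\cup R)+f(A_1)&\le f(A_1\cup A_2)+f(A_1\cup R) &&(P,Q,Z)=(B,R,A_1),\\
f(A_1\cup A_2)+f(R)&\le f(A_1\cup R)+f(A_2\cup R) &&(P,Q,Z)=(A_1,A_2,R).
\end{align*}
Add the three lines. The terms $f(A_1)$, $f(R)$, and $f(A_1\cup A_2)$ cancel, leaving
\[
2f(B\cup R)\le 2f(A_1\cup R)+f(A_2\cup R)=3\,\E[f(A\cup R)].\qedhere
\]
\end{proof}

Lemma~\ref{lem:two} and Theorem~\ref{thm:reduction} give the positive half of the main theorem.

\begin{theorem}\label{thm:positive}
For every $\e\in(0,1)$ and every $k$, there is a randomized $(\lceil1/\e^2\rceil+1)$-consistent algorithm that is a $\frac23(1-\e)^2$-approximation.
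\end{theorem}

\subsection{Hardness for Submodular Functions}\label{sec:hardness}

The stream consists of a grid of $k^2$ elements $e_{a,j}$, with row $a\in[k]$ and column $j\in[k]$, in a fixed order, followed by one more element $r$. Let $B_j$ denote the $j$-th column.

Take a real vector space with basis $\{u_a,v_a,w_a:a\in[k]\}$. For each $i\in[k]$, assign subspaces to the elements by
\[
L_i(r)=\Span(u_1,\dots,u_k),\qquad
L_i(e_{a,j})=\begin{cases}
\Span(u_a,\;v_a+jw_a)&\text{if }j\ne i,\\
\Span(v_a,\;w_a)&\text{if }j=i.
\end{cases}
\]
Let $L_i(S)=\sum_{x\in S}L_i(x)$ and $f_i(S)=\dim L_i(S)$. The function $f_i$ is nonnegative and monotone. It is submodular for the classical reason: $L_i(S\cap T)\subseteq L_i(S)\cap L_i(T)$, and $\dim(U+U')+\dim(U\cap U')=\dim U+\dim U'$ for all subspaces $U,U'$.

\begin{theorem}\label{thm:negative}
If a $C$-consistent randomized algorithm is an $\alpha$-approximation for the cardinality bound $k$, then
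\[
\alpha\le\frac{2k+C+1}{3k-2}.
\]
In particular, for $\e\in(0,1)$ and $k\ge3/\e$, no $\e k$-consistent algorithm is a $(\frac23+\e)$-approximation.
\end{theorem}
\begin{proof}
The elements of row $a$ are assigned distinct planes in $\Span(u_a,v_a,w_a)$, and any two of these planes span that space. So if $r\notin S$ and $S$ has $s_a$ elements in row $a$, then $f_i(S)=\sum_a\min\{2s_a,3\}$, which does not depend on $i$. The solution $\ALG_{k^2}$ held just before $r$ arrives therefore has the same distribution for every $i$. It has at most $k$ elements and there are $k$ disjoint columns, so we can fix an $i$ with $\E|\ALG_{k^2}\cap B_i|\le1$.

Run the algorithm on $f_i$, and let $S$ be its solution after $r$ arrives. By consistency, $\E|S\cap B_i|\le1+C$. The space $L_i(r)$ has dimension $k$. Modulo this space, a plane from column $i$ has dimension $2$, and every other plane has dimension $1$. Hence
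\[
\E[f_i(S)]\le k+\E|S|+\E|S\cap B_i|\le 2k+C+1.
\]
On the other hand, $r$ together with $k-1$ elements of $B_i$ has value $k+2(k-1)=3k-2$. This proves the bound on $\alpha$. For $C=\e k\ge3$, the bound is below $\frac23+\e$, because
\[
(\tfrac23+\e)(3k-2)-(2k+\e k+1)=2\e k-\tfrac73-2\e>0.\qedhere
\]
\end{proof}

\appendix
\section{The Tight Bound for Coverage Functions}\label{app:coverage}

Here every element is a subset of a finite universe $Y$, and $f(S)$ counts the points covered by $S$. The following is Theorems 5.5 and 5.7 of \cite{DFLNSZ25}. For the algorithm we maximize an auxiliary potential, in the spirit of non-oblivious local search \cite{FW12}. The hard instance is the one in \cite{DFLNSZ25}.

\begin{theorem}
Let $\e\in(0,1)$. For coverage functions, there is a randomized $(\lceil1/\e^2\rceil+1)$-consistent $\frac34(1-\e)^2$-approximation. For $k\ge3/\e$, no $\e k$-consistent algorithm is a $(\frac34+\e)$-approximation on coverage functions.
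\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:reduction} calls the routine only on the given function $f$, so it suffices to find a routine that is $\frac34$-addition robust on coverage functions. Among the distributions on subsets of $\Vnow$ of size at most $\kappa$, choose one that maximizes $\E[f(A\cup A')]$ for independent samples $A,A'$. A maximizer exists by compactness. Return $A$.

Fix $B$ and $R$. Let $p_y$ be the probability that $A$ covers $y$, and let $b_y\in\{0,1\}$ indicate whether $B$ covers $y$. Mixing the distribution with the point mass at $B$, with weight $s\in[0,1]$, replaces $p_y$ by $p_y+s(b_y-p_y)$ in the objective $\sum_y\bigl(1-(1-p_y)^2\bigr)$. The derivative at $s=0$ cannot be positive, so $\sum_y(1-p_y)(p_y-b_y)\ge0$. It is therefore enough to sum the following inequality over $y$:
\[
\Pr[A\cup R\text{ covers }y]-\tfrac34\cdot\mathbf 1[B\cup R\text{ covers }y]\ \ge\ (1-p_y)(p_y-b_y).
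\]
If $R$ covers $y$, it follows from $\frac14\ge p_y(1-p_y)$. Otherwise it reads $p_y^2\ge0$ when $b_y=0$, and $(p_y-\frac12)^2\ge0$ when $b_y=1$.

For the impossibility result, present the $2k$ singletons of a universe of size $2k$. Then present the set of the $k$ points most likely to be covered by $\ALG_{2k}$. In expectation, $\ALG_{2k}$ covers at most $k/2$ points outside this set, so the final solution has expected value at most $k+k/2+\e k$. The optimum is $2k-1$, and the ratio is below $\frac34+\e$ when $\e k\ge3$.
\end{proof}

\end{document}
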